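\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=purple,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Log}{\mathsf{Log}}
\newcommand{\ftrop}{\mathsf{f}}
\newcommand{\Spec}{\operatorname{Spec}}
\begin{document}

\title[A short proof of universality]{A short proof of universality for tropical and logarithmic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

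\begin{abstract}
We give a short proof of the theorem of Corrigan, Nabijou and Simms that all toric monoids arise from genus zero tropical maps to orthants, and hence that all toric singularities arise from logarithmic maps to Artin fans. The proof uses no presentation of the monoid. Its source graph depends only on the rank: a path with $r+1$ edges produces every toric monoid of rank $r$.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\noindent A class of moduli spaces obeys Murphy's law if every singularity of finite type over $\Z$ occurs on one of its members. Building on work of Mn\"ev \cite{Mnev}, Vakil showed that spaces of stable maps obey this law \cite{Vakil}.

For stable logarithmic maps \cite{GS,Chen,AC} the question has a virtual counterpart. Their obstruction theory is relative to a stack of prestable logarithmic maps to an Artin fan. This stack is logarithmically smooth \cite{AW}, so its singularities are toric. Corrigan, Nabijou and Simms proved that there is no further restriction \cite[Theorems~A and~B]{CNS}. We give a simpler proof of their result, which also controls the source curve.

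\subsection{Universality} Let $\Acal=[\mathbb{A}^1/\mathbb{G}_{\mathrm m}]$ and let $\Log(\Acal^n)$ be the stack of prestable logarithmic maps to $\Acal^n$. In each of the next two statements the last sentence is our addition, and the rest is the theorem of \cite{CNS}.

\begin{introthm}[Theorem~\ref{thm: log}]\label{intro: log}
For every toric monoid $P$, the singularity of $\Spec\Bbbk[P]$ at its torus-fixed point occurs on some $\Log(\Acal^n)$, at a map with genus zero source. If $P$ has rank $r\geqslant1$, the source can be taken to be a chain of $r+2$ projective lines.
\end{introthm}

The substance lies in the tropical version.

\begin{introthm}[Theorem~\ref{thm: tropical}]\label{intro: tropical}
Every toric monoid $P$ is the tropical monoid of a representable genus zero tropical type of map to some $\R^n_+$. If $P$ has rank $r\geqslant1$, the source graph can be taken to be a path with $r+1$ edges.
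\end{introthm}

The idea is to make the generators $p_1,\ldots,p_{n-1}$ of $P$ appear as the coordinates of a single vertex. Choose a lattice basis in which
\[ \N^r\subseteq P\subseteq\Z^r, \]
put $p_n=0$, and take $q$ so large that every $q+p_i$ has positive entries. A path leaving the origin, whose edge lengths are the $r$ basis vectors, can then climb with positive slopes to $(q+p_1,\ldots,q+p_n)$. One more edge descends in the direction $(-1,\ldots,-1)$ until the last coordinate vanishes. It ends at $(p_1,\ldots,p_{n-1},0)$.

\subsection{Boundedness} The source cannot be made much smaller. For each $r\geqslant2$ there is a toric monoid of rank $r$ which requires at least $r$ edges, whatever the genus and target rank (Proposition~\ref{prop: lower bound}). This complement plays no part in the proofs of Theorems~\ref{intro: log} and~\ref{intro: tropical}.

\subsection{Context} The only earlier proof we know of is the original one. It starts from a finite presentation of $P$, and uses one edge for each generator and one target coordinate for each relation. The presentation must first be made ``bipartite'' and ``positive'', and an argument with monoid congruences shows that this surgery preserves $P$ \cite[Proposition~2.3]{CNS}. Faces of the orthant are then assigned recursively along two paths, and shown to agree where the paths meet \cite[Theorem~2.4]{CNS}.

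Here edges correspond to a lattice basis and target coordinates to generators, with one extra of each. The moduli cone is thus cut out by inequalities instead of equations, and the relations of $P$ never enter. There is no presentation to find or modify, and all faces are the full orthant except at the two ends of the path. The graphs of \cite[Theorem~2.4]{CNS} are unbounded in size already in rank two, although in that rank a separate construction uses a fixed graph of genus one \cite[Section~3.2]{CNS}.

We retain two devices from \cite{CNS}: recording integer coefficients as slopes along a path anchored at the origin, and obtaining representability from an interior point of the dual cone. The passage from tropical to logarithmic maps is standard, and our version follows the lines of \cite[Proposition~1.12]{CNS}. That a full-dimensional cone contains a lattice basis is a well-known fact, whose proof we recall. No result of \cite{CNS} is assumed.

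\subsection*{Notation} We write $[n]=\{1,\ldots,n\}$ and $\R_+=\R_{\geqslant0}$. As in \cite{AW}, the ground field $\Bbbk$ is algebraically closed of characteristic zero, and logarithmic structures are fine and saturated. Singularities are considered up to smooth morphisms, as in \cite{Vakil}.

\section{Preliminaries}

\noindent This section contains only definitions, following \cite[Section~1]{CNS}, and foundational facts about logarithmic maps. The latter are needed only for Theorem~\ref{intro: log}.

\subsection{Toric monoids} A \textbf{toric monoid} of rank $r$ is a monoid $P=\sigma^\vee\cap M$, where $M\cong\Z^r$ and $\sigma\subseteq M_\R^\vee$ is a full-dimensional, strictly convex, rational polyhedral cone. It is finitely generated, the cone $\sigma^\vee$ is full-dimensional, and every $u$ in the interior of $\sigma$ is positive on $P\setminus\{0\}$. A \textbf{toric singularity} is the singularity of some $\Spec\Bbbk[P]$ at its torus-fixed point.

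\subsection{Tropical maps} We index the faces of $\R^n_+$ by subsets $I\subseteq[n]$: the face $\sigma_I$ is where the coordinates outside $I$ vanish.

\begin{definition}
A \textbf{tropical type} $\tau$ of map to $\R^n_+$ is a finite connected graph $\Gamma$, possibly with numbered legs, together with:
\begin{enumerate}
\item a genus $g_v\in\N$ and a subset $I(v)\subseteq[n]$ for each vertex $v$;
\item a subset $I(e)\subseteq[n]$ for each edge or leg $e$, containing $I(v)$ for each endpoint $v$;
\item a slope $m_{\vec e}\in\Z^{I(e)}\subseteq\Z^n$ for each oriented edge or leg, changing sign with the orientation.
\end{enumerate}
The multi-degree $d_v\in\Z^n$ is the sum of the outgoing slopes at $v$, so that the balancing condition holds. The type has \textbf{genus zero} if $\Gamma$ is a tree and all $g_v$ vanish.
\end{definition}

\begin{definition}
The type $\tau$ is \textbf{representable} if, for some choice of positive edge lengths, there is a map $\Gamma\to\R^n_+$ with the given slopes which sends each vertex, open edge and open leg $x$ into the relative interior of $\sigma_{I(x)}$.
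\end{definition}

\subsection{Tropical monoids} The \textbf{parameters} of $\tau$ are symbols $\ell_e$ for the lengths of the edges, and symbols $\ftrop(v)_i$ with $i\in I(v)$ for the coordinates of the vertices. We put $\ftrop(v)_i=0$ for $i\notin I(v)$. An edge $\vec e$ from $v$ to $v'$ imposes the \textbf{continuity equations}
\begin{equation}\label{eqn: continuity}
\ftrop(v')_i=\ftrop(v)_i+(m_{\vec e})_i\,\ell_e\qquad(i\in[n]),
\end{equation}
which are vacuous for $i\notin I(e)$.

\begin{definition}
Let $M_\tau$ be the abelian group generated by the parameters subject to \eqref{eqn: continuity}, modulo torsion. Let $Q_\tau\subseteq M_\tau$ be the saturation of the submonoid generated by the parameters. The \textbf{tropical monoid} $P_\tau$ is the quotient of $Q_\tau$ by its units.
\end{definition}

This is \cite[Definition~1.6]{CNS}, with torification written out as in \cite[Remark~1.2]{CNS}. The monoid $Q_\tau$ is the basic monoid of \cite[Construction~1.16]{GS}.

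\subsection{Logarithmic maps and Artin fans}\label{sec: log facts} Let $C$ be an unmarked prestable curve with smooth components and dual graph $\Gamma$. Let $P$ be a toric monoid, and choose $\rho_e\in P\setminus\{0\}$ for each edge $e$.

\begin{enumerate}
\item[(L1)] The curve $C$ underlies a logarithmic curve $\Ccal$ over $(\Spec\Bbbk,P)$ with smoothing parameters $\rho_e$. Global sections of its characteristic sheaf are the functions $\varphi\colon V(\Gamma)\to P$ such that $\varphi(v')-\varphi(v)\in\Z\rho_e$ whenever $e$ joins $v$ to $v'$. See \cite{FKato} and \cite[Section~1.1, especially Remark~1.2]{GS}.\smallskip

\item[(L2)] A logarithmic map $\Ccal\to\Acal^n$ is the same as an $n$-tuple $(\varphi_1,\ldots,\varphi_n)$ of such sections \cite[Proposition~5.17]{Olsson}.
\end{enumerate}
The type $\tau$ of this map is given by
\[ I(v)=\{i:\varphi_i(v)\neq0\},\qquad I(e)=I(v)\cup I(v'),\qquad \varphi_i(v')-\varphi_i(v)=(m_{\vec e})_i\,\rho_e. \]
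The map is \textbf{basic} if $\ell_e\mapsto\rho_e$, $\ftrop(v)_i\mapsto\varphi_i(v)$ defines an isomorphism $Q_\tau\to P$ \cite[Definition~1.20]{GS}. A basic map is a $\Bbbk$-point of $\Log(\Acal^n)$ with characteristic monoid $P$.
\begin{enumerate}
\item[(L3)] The stack $\Log(\Acal^n)$ is algebraic and logarithmically smooth over $\Bbbk$ \cite[Proposition~1.6.1]{AW}.\smallskip

\item[(L4)] On a logarithmically smooth $\Bbbk$-scheme, a $\Bbbk$-point $x$ with characteristic monoid $P$ has an \'etale neighbourhood with a smooth morphism to $\Spec\Bbbk[P]$ sending $x$ to the torus-fixed point. See \cite[Theorem~3.5]{KKato} and \cite[Section~IV.3.3]{Ogus}.
\end{enumerate}

\section{Universality}

\noindent We prove Theorem~\ref{intro: tropical} in Section~\ref{sec: construction}, directly from the definitions, and deduce Theorem~\ref{intro: log} in Section~\ref{sec: singularities}.

\subsection{Main construction}\label{sec: construction}

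\begin{theorem}[Theorem~\ref{intro: tropical}]\label{thm: tropical}
For every toric monoid $P$ there is a representable genus zero tropical type $\tau$ of map to some $\R^n_+$ with
\[ P_\tau=Q_\tau\cong P. \]
If $P$ has rank $r\geqslant1$, then $\Gamma$ can be taken to be a path with $r+1$ edges.
\end{theorem}

\begin{proof}
For $P=0$ take a single vertex mapping to the origin. Otherwise write $P=\sigma^\vee\cap M$. Pick a primitive lattice vector $b_1$ in the interior of $\sigma^\vee$ and extend it to a basis $b_1,\ldots,b_r$ of $M$. After adding a large multiple of $b_1$ to the other basis vectors, every $b_j$ lies in $P$.

Choose non-zero $p_1,\ldots,p_{n-1}\in P$ which together with the $b_j$ generate $P$, and put $p_n=0$. Choose $q\in M$ with coordinates so large that
\[ q+p_i=a_{i1}b_1+\cdots+a_{ir}b_r\qquad\text{with all }a_{ij}>0\qquad(i\in[n]). \]
Put $m_j=(a_{1j},\ldots,a_{nj})$, and let $\tau$ be the following path, with the indicated slopes and all $g_v=0$:
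\[
\begin{tikzpicture}[>=stealth]
\foreach \x/\lab in {0/0,2/1,4/2,5.6/{r-1},7.6/r,10.8/{r+1}}
  {\fill (\x,0) circle[radius=2pt]; \node[below=2pt] at (\x,0) {\small$v_{\lab}$};}
\draw[->] (0,0) -- node[above]{\small$m_1$} (1.9,0);
\draw[->] (2,0) -- node[above]{\small$m_2$} (3.9,0);
\node at (4.8,0) {$\cdots$};
\draw[->] (5.6,0) -- node[above]{\small$m_r$} (7.5,0);
\draw[->] (7.6,0) -- node[above]{\small$(-1,\ldots,-1)$} (10.7,0);
\end{tikzpicture}
\]
Set $I(v_0)=\emptyset$ and $I(v_{r+1})=[n-1]$, and set $I=[n]$ for all other vertices and all edges.

Write $\ell_j$ for the length of the edge ending at $v_j$. The continuity equations are equivalent to
\begin{align*}
\ftrop(v_j)_i&=a_{i1}\ell_1+\cdots+a_{ij}\ell_j &&(j\in[r],\ i\in[n]),\\
\ell_{r+1}&=\ftrop(v_r)_n,\\
\ftrop(v_{r+1})_i&=\ftrop(v_r)_i-\ell_{r+1} &&(i\in[n-1]).
\end{align*}
These define each parameter other than $\ell_1,\ldots,\ell_r$ exactly once, in terms of earlier ones. So $M_\tau$ is free on $\ell_1,\ldots,\ell_r$, and we identify it with $M$ by $\ell_j=b_j$. The three lines become
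\[ \ftrop(v_j)_i=a_{i1}b_1+\cdots+a_{ij}b_j,\qquad \ell_{r+1}=a_{n1}b_1+\cdots+a_{nr}b_r=q,\qquad \ftrop(v_{r+1})_i=p_i. \]
Thus every parameter is a non-zero element of $P$, and the parameters include the generators $b_1,\ldots,b_r,p_1,\ldots,p_{n-1}$. They therefore generate exactly $P$. Since $P$ is saturated and has no non-zero units, $P_\tau=Q_\tau=P$.

Finally, evaluate the parameters at an interior point $u$ of $\sigma$. This gives positive real numbers satisfying \eqref{eqn: continuity}, that is, positive edge lengths and a map with the given slopes which sends each vertex into the relative interior of its face. Every edge has an endpoint in the open orthant, so its interior maps there too. Hence $\tau$ is representable.
\end{proof}

\begin{example}
Let $P$ be the monoid of lattice points in the cone spanned by $(1,0)$ and $(1,3)$. Take $b_1=(1,1)$ and $b_2=(1,2)$. The remaining generators are $p_1=2b_1-b_2$ and $p_2=2b_2-b_1$. With $q=2b_1+2b_2$ the slopes are
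\[ (4,1,2),\qquad(1,4,2),\qquad(-1,-1,-1), \]
and the path ends at $(2\ell_1-\ell_2,\,2\ell_2-\ell_1,\,0)$. This uses three edges in $\R^3_+$, where the genus zero type in \cite[Example~2.6]{CNS} uses six edges in $\R^5_+$.
\end{example}

\subsection{Singularities of moduli}\label{sec: singularities} The parameters computed above are exactly the data of a logarithmic map.

\begin{theorem}[Theorem~\ref{intro: log}]\label{thm: log}
For every toric monoid $P$, the singularity of $\Spec\Bbbk[P]$ at its torus-fixed point occurs on some $\Log(\Acal^n)$, at a map with genus zero source. If $P$ has rank $r\geqslant1$, the source can be taken to be a chain of $r+2$ projective lines.
\end{theorem}

\begin{proof}
Let $\tau$ be the type constructed in the proof of Theorem~\ref{thm: tropical}, whose parameters are non-zero elements of $P$. Let $C$ be a chain of projective lines with dual graph $\Gamma$. By (L1) it underlies a logarithmic curve $\Ccal$ over $(\Spec\Bbbk,P)$ with $\rho_e=\ell_e$, and by \eqref{eqn: continuity} the functions $\varphi_i(v)=\ftrop(v)_i$ are sections of its characteristic sheaf. By (L2) they define a map $\Ccal\to\Acal^n$.

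This map has type $\tau$, because $\ftrop(v)_i\neq0$ precisely when $i\in I(v)$, and every edge has an endpoint with $I(v)=[n]$. It is basic because $Q_\tau=P$. We obtain a point of $\Log(\Acal^n)$ with characteristic monoid $P$. By (L3) we may apply (L4) on a smooth atlas, and the theorem follows.
\end{proof}

\section{Boundedness}

\noindent We close by showing that the number of edges in Theorem~\ref{thm: tropical} is within one of the best possible bound.

\begin{proposition}\label{prop: lower bound}
Let $r\geqslant2$, and put
\[ w=\tfrac1{r+1}(1,\ldots,1),\qquad M=\Z^r+\Z w,\qquad P=\R^r_+\cap M. \]
Every tropical type $\tau$ of map to an orthant with $P_\tau\cong P$ has at least $r$ edges.
\end{proposition}

\begin{proof}
The images of the parameters in $P$ generate the group $M$ and span the cone $\R^r_+$. In particular each coordinate axis contains a non-zero one. The standard basis vectors $\varepsilon_j$ are primitive in $M$, since an element of $M$ with a zero coordinate lies in $\Z^r$. So some positive integer multiple of each $\varepsilon_j$ is the image of a parameter.

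Suppose that some index $i$ lies in $I(v)$ for every vertex $v$. Sending every $\ftrop(v)_i$ to $1$ and all other parameters to $0$ respects \eqref{eqn: continuity}, and so defines a non-zero homomorphism $t\colon P\to\N$. By the first paragraph each $t(\varepsilon_j)$ is $0$ or $1$, and they are not all zero. Then $0<t(w)<1$, which is impossible.

Hence for each $i$ there is a vertex with $\ftrop(v)_i=0$. As $\Gamma$ is connected, \eqref{eqn: continuity} expresses every vertex coordinate as an integer combination of edge lengths. The edge lengths therefore generate $M$, and there are at least $r$ of them.
\end{proof}

\end{document}
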